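\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\Pev}{P_{\rm ev}}

\title[Free energies and BPS spectra of hypergeometric type]
{Free energies and BPS spectra of hypergeometric type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iwaki and Kidwai showed that the topological recursion free energies $F_g$, $g\ge2$, of the spectral curves of hypergeometric type are weighted sums over BPS states. We give a short proof which computes both sides from their definitions. The free energy is determined by Liouville's theorem and by two parameter values at which the loop equations have a trivial solution. The BPS spectrum is determined, for all the curves at once, by minimizing length in a homology class modulo $2$. Quantum curves, Voros coefficients, $x$-$y$ duality and the classification of spectral networks are not needed.
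\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to give an elementary proof of a formula of Iwaki and Kidwai \cite{IK}. The formula concerns the quadratic differentials $\varphi$ on $X=\mathbb P^1$ which come from the Gauss hypergeometric equation and its degenerations, listed in Table \ref{table:curves}. It equates a count of finite trajectories of $\varphi$ with an invariant produced by topological recursion. We first recall the two sides and how they have been computed.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccccc}\hline
Curve & $q(x)$ & $p(x)$ & $\Pev$ & $P_2$ & $\nu$\\\hline\hline
Gauss (HG) & $m_\infty^2x(x-1)+m_1^2x-m_0^2(x-1)$ & $x(x-1)$ & $0,1,\infty$ & $0,1,\infty$ & $0$\\
Deg.\ Gauss & $m_\infty^2x(x-1)+m_1^2x$ & $x(x-1)$ & $1,\infty$ & $1,\infty$ & $1$\\
Legendre & $m_\infty^2x(x-1)$ & $x(x-1)$ & $\infty$ & $\infty$ & $2$\\
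Kummer & $x^2+4m_\infty x+4m_0^2$ & $2x$ & $0,\infty$ & $0$ & $0$\\
Whittaker & $x^2-4m_\infty x$ & $2x$ & $\infty$ & -- & $1$\\
Weber & $x^2/4-m_\infty$ & $1$ & $\infty$ & -- & $0$\\
Bessel & $4m_\infty^2x^2+x$ & $2x^2$ & $\infty$ & $\infty$ & $0$\\\hline
\end{tabular}
\medskip
\caption{The differentials $\varphi=q\,dx^2/p^2$. Here $\Pev$ is the set of poles of even order, $P_2$ the set of double poles, and $\nu$ the number of simple poles. Relative to \cite{IK}, we have substituted $2x-1$ for $x$ in the Legendre curve, and $1/x$ for $x$ in the Bessel curve, whose mass is called $m_0$ there.}
\label{table:curves}
\end{table}

\subsection{BPS structures}
Following Gaiotto, Moore and Neitzke \cite{GMN}, one lifts the saddle trajectories and ring domains of $\varphi$ to cycles $\gamma$ on the double cover defined by $\sqrt\varphi$. Each such cycle has a period $Z(\gamma)$ and an integer weight $\Omega(\gamma)$, and these data form a BPS structure in the sense of Bridgeland \cite{Bri}. The weights in the presence of simple poles and degenerate ring domains were introduced in \cite{IK}.

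In \cite{IK} the cycles which occur are found curve by curve. The main step is to list the possible saddle-free spectral networks, using \cite{AT} for the Gauss curve, and to exclude each of them at the relevant phases. The trajectories of the Gauss differential have also been analysed in the theory of Jacobi polynomials \cite{CT,MMT,SS}.

\subsection{Topological recursion}
The recursion of Eynard and Orantin \cite{EO} assigns free energies $F_g$ to the same double cover. For the Weber curve their values go back to Harer--Zagier and Penner \cite{HZ,Pen}. For the other curves, \cite{IK} quotes them from Iwaki, Koike and Takei \cite{IKoT1,IKoT2}. These authors construct a quantum curve, express its Voros coefficients as finite differences of the free energy, and use contiguity relations to obtain difference equations, which they then solve. More recently, Hock \cite{Hock} derived from $x$-$y$ duality a general residue formula, which gives another route to free energies of this kind.

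\subsection{Main result}
All terms in the following statement are defined in \S\ref{sec:TR} and \S\ref{sec:BPS}.

\begin{thm}[The main theorem of \cite{IK}]\label{thm:main}
Take any curve in Table \ref{table:curves} with generic masses. Let $\mathbb H$ be a half plane bounded by a line through $0$ which contains no BPS ray. Then for all $g\ge2$,
\begin{equation}\label{eq:main}
F_g=\frac{B_{2g}}{2g(2g-2)}\sum_{\substack{\gamma\in\Gamma\\ Z(\gamma)\in\mathbb H}}\Omega(\gamma)\left(\frac{2\pi i}{Z(\gamma)}\right)^{2g-2},
\end{equation}
where the Bernoulli numbers are given by $u/(e^u-1)=\sum_kB_ku^k/k!$.
\end{thm}

Our proof has three parts.
\begin{enumerate}
\item The Gauss free energy can be singular only along seven planes in the space of masses. Its derivatives tangent to each plane are regular there. Together with homogeneity, and the vanishing of the correlators when $q$ is a square, this determines $F_g$ up to a constant.
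\item When two masses equal $\hbar/4$, the $\hbar$-expansion of the correlators collapses to one term. This gives a duplication formula which determines the constant. The other six curves are limits of the Gauss curve.
\item A shortest path between the two turning points, in a given homology class modulo $2$, is a single saddle trajectory. This produces all the required saddles.
\end{enumerate}
From the literature we use only the basic properties of the correlators and the variational formula, both from \cite{EO}, and the local form of trajectories \cite{St}. No result of \cite{IK,IKoT1,IKoT2} is assumed, nor is the Weber free energy.

Several of the ideas have precedents. Part (1) is an instance of the conifold gap, which Huang and Klemm \cite{HK} used as a boundary condition to fix free energies. For topological recursion, gap theorems were proved in \cite{IILZ} for the Painlev\'e I curve and in \cite{CCFZ1,CCFZ2} for toric mirror curves. Contours which avoid the colliding ramification points appear in \cite{IILZ}, and a Laurent series argument based on homogeneity appears in \cite{CCFZ1}. Those papers obtain the leading constant from the Weber curve or from $x$-$y$ duality. The mass $\hbar/4$ in part (2) is suggested by the twist field of dimension $1/16$ \cite{Zam}, and by the triviality of the generalized Br\'ezin--Gross--Witten model at $N=1/2$ \cite{Ale}. The resulting identity is a formal version of the duplication formula for the Barnes $G$-function, whose relation to the Gauss curve is discussed in \cite{CPT}. Shortest paths in the metric $|\varphi|$ are a classical tool \cite{St}. The contribution here is the short argument assembled from these ideas; the theorem itself is not new.

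\subsection{Organization}
In \S\ref{sec:TR} we set up the recursion and rewrite it as loop equations. The free energies are computed in \S\ref{sec:free}. In \S\ref{sec:BPS} we define the BPS structure and compute its spectrum. The two answers are compared in \S\ref{sec:final}.

\section{Topological recursion for curves of hypergeometric type}\label{sec:TR}

\subsection{Structure of the curves}
Let $q$ be a quadratic polynomial with discriminant $\Delta\ne0$, and let $p\neq0$ be a polynomial of degree at most $3$. We count $\infty$ as a root of $p$ of multiplicity $3-\deg p$. Then $\varphi=q\,dx^2/p^2$ has order $\operatorname{ord}q-2\operatorname{ord}p$ at every point of $X$. A M\"obius transformation preserves this form of $\varphi$, provided no root of $q$ is sent to $\infty$.

The compact curve $\cC:Y^2=q(x)$ is a sphere. It carries the involution $\sigma:Y\mapsto-Y$ and the one-form
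\[
\lambda=\sqrt\varphi=Y\,dx/p(x).
\]
A pole $s\in\Pev$ has two preimages $s_\pm$, labelled so that $\Res_{s_\pm}\lambda=\pm m_s$. The $m_s$ are the \emph{masses}. For $\epsilon\in\{\pm1\}^{\Pev}$ we write $\epsilon\cdot m=\sum_s\epsilon_sm_s$. As in \cite{IK}, we always assume that
\begin{equation}\label{eq:M}
\epsilon\cdot m\ne0\ \text{ for all }\epsilon,\qquad m_s\ne0\ \text{ for all }s\in P_2 .
\end{equation}
In Table \ref{table:curves} this guarantees $\deg q=2$ and $\Delta\neq0$.

The zeros and simple poles of $\varphi$ are called \emph{turning points}. They are the two roots of $q$, except that for the Bessel curve the root $0$ is a triple pole of $\varphi$ and is not a turning point.

Whenever $p$ has three distinct roots, none of them a root of $q$, we call the curve a \emph{Gauss curve}. Moving these roots to $0,1,\infty$ puts it in the form of the first row of Table \ref{table:curves}, since the three squared masses determine $q$.

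\subsection{Correlators and free energies}
Put $W_{0,1}=\lambda$ and $W_{0,2}=B=dz_1dz_2/(z_1-z_2)^2$, where $z$ is a global coordinate on $\cC$. For $I=\{z_1,\dots,z_n\}$ and $2g+n\ge2$, the \emph{stable correlators} are defined by
\begin{align}
W_{g,n+1}(z_0,I)&=\sum_r\Res_{z=r}\frac{\int_{\sigma z}^zB(z_0,\cdot)}{4\lambda(z)}\,R_{g,n}(z,I),\label{eq:TR}\\
R_{g,n}(z,I)&=W_{g-1,n+2}(z,\sigma z,I)+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}W_{g_1,|I_1|+1}(z,I_1)\,W_{g_2,|I_2|+1}(\sigma z,I_2).\notag
\end{align}
The prime omits terms containing $W_{0,1}$, and $W_{-1,n}=0$. For $g\ge2$ the \emph{free energy} is
\[
F_g=\frac1{2-2g}\sum_r\Res_{r}\Phi\,W_{g,1},\qquad d\Phi=\lambda .
\]
We let $r$ run over both ramification points of $\cC\to X$. In \cite{IK} it runs over the points above the turning points, and Remark \ref{rem:Bessel} shows that this makes no difference. The definitions involve only $(\cC,\sigma,\lambda)$, so they are M\"obius invariant.

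Write $x,Y$ and $x_j,Y_j$ for the coordinates of $z$ and $z_j$. The integral in \eqref{eq:TR} is the differential in $z_0$ with simple poles of residues $1,-1$ at $z,\sigma z$. Hence
\begin{equation}\label{eq:kernel}
\frac{\int_{\sigma z}^zB(z_0,\cdot)}{4\lambda(z)}=\frac{p(x)\,dx_0}{4Y_0\,(x_0-x)\,dx}.
\end{equation}
The stable correlators are symmetric and have poles only at the ramification points. This is proved in \cite[\S4]{EO} when $p$ is prime to $q$. It follows for all $p$, because by \eqref{eq:kernel} they are polynomials in the coefficients of $p$. By \eqref{eq:kernel} they are also odd under $\sigma$ in the first variable, and hence in each variable.

In particular $W_{g,1}$ has no residues for $g\ge1$, so it has an odd rational primitive $U_g(z)=\frac12\int_{\sigma z}^zW_{g,1}$. Integration by parts gives
\begin{equation}\label{eq:FU}
(2-2g)F_g=-\sum_r\Res_rU_g\lambda .
\end{equation}

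We also need the \emph{variational formula} \cite[Theorem 5.1]{EO}. Consider a family of curves for which $\lambda/dx$ is a local coordinate at each ramification point. If the derivative of $\lambda$ at fixed $x$ is $\int_\alpha^\beta B(z,\cdot)$, then the derivative of $F_g$ is $\int_\alpha^\beta W_{g,1}$. For the Gauss curve, $\partial\lambda/\partial m_s$ has only simple poles, at $s_\pm$, with residues $\pm1$. Writing $\partial_s=\partial/\partial m_s$, we obtain
\begin{equation}\label{eq:var}
\partial_sF_g^{\rm HG}=\int_{s_-}^{s_+}W_{g,1}=2U_g(s_+)\qquad(g\ge2).
\end{equation}
The sign can be checked by noting that \eqref{eq:FU}, \eqref{eq:var} and the residue theorem give Euler's identity $(2-2g)F_g=\sum_sm_s\partial_sF_g$.

\subsection{Loop equations}
Let $q(x_1,x_2)$ be the symmetric polynomial, of degree one in each variable, with $q(x,x)=q(x)$. It satisfies $q(x_1,x_2)^2-q(x_1)q(x_2)=\Delta(x_1-x_2)^2/4$. Comparing poles shows that
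\[
B(z_1,z_2)=\left(\frac{q(x_1,x_2)}{Y_1Y_2}+1\right)\frac{dx_1dx_2}{2(x_1-x_2)^2}.
\]
Define $w_{g,n}=W_{g,n}/(dx_1\cdots dx_n)$ for $(g,n)\ne(0,2)$, and
\begin{equation}\label{eq:w02}
w_{0,2}=-\frac{B(z_1,\sigma z_2)}{dx_1dx_2}=\frac{B(z_1,z_2)}{dx_1dx_2}-\frac1{(x_1-x_2)^2},\qquad
w_{0,2}(x,x)=\frac{\Delta}{16\,q(x)^2}.
\end{equation}
We regard the $w_{g,n}$ as functions on $D^n$, where $D\subset\mathbb C$ is a disc containing no root of $q$, with a chosen branch of $Y$. They satisfy the usual Schwinger--Dyson equations of a one-matrix model.

\begin{lemm}\label{lem:loop}
For all $g,n\ge0$ and $I=\{x_1,\dots,x_n\}$,
\begin{multline}\label{eq:loop}
w_{g-1,n+2}(x,x,I)+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}w_{g_1,|I_1|+1}(x,I_1)\,w_{g_2,|I_2|+1}(x,I_2)\\
+\frac1{p(x)}\sum_{j=1}^n\frac{\partial}{\partial x_j}\,\frac{p(x)w_{g,n}(x,I\setminus x_j)-p(x_j)w_{g,n}(I)}{x-x_j}=\delta_{g,0}\,\delta_{n,0}\,\frac{q(x)}{p(x)^2}.
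\end{multline}
\end{lemm}

\begin{proof}
The case $(g,n)=(0,0)$ is the equation of the curve. The case $(0,1)$ reads
\begin{equation}\label{eq:loop01}
2Y\,w_{0,2}(x,x_1)=-\frac{\partial}{\partial x_1}\frac{Y-Y_1}{x-x_1},
\end{equation}
which follows from the formula for $B$ and from $q(x,x_1)=q(x_1)+\frac12q'(x_1)(x-x_1)$.

In the remaining cases, oddness and \eqref{eq:w02} give $R_{g,n}=-E(x)\,dx^2dx_1\cdots dx_n$, where
\[
E(x)=w_{g-1,n+2}(x,x,I)+\sideset{}{'}\sum w_{g_1,|I_1|+1}(x,I_1)\,w_{g_2,|I_2|+1}(x,I_2)+\sum_j\frac{w_{g,n}(x,I\setminus x_j)}{(x-x_j)^2}.
\]
Since $R_{g,n}$ is $\sigma$-invariant and holomorphic over $x=\infty$, the function $E$ is rational in $x$ and is $O(x^{-4})$. A residue in $z$ at a ramification point is twice the residue in $x$. So by \eqref{eq:kernel} the recursion becomes
\begin{equation}\label{eq:xres}
2Y_0\,w_{g,n+1}(x_0,I)=\sum_{q(b)=0}\Res_{x=b}\frac{p(x)E(x)\,dx}{x-x_0}.
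\end{equation}
The only other poles of the integrand are $x_0$ and the $x_j$, and at $x_j$ only the last sum in $E$ is singular. By the residue theorem the right side equals
\[
-p(x_0)E(x_0)+\sum_j\frac\partial{\partial x_j}\frac{p(x_j)w_{g,n}(I)}{x_0-x_j}.
\]
Dividing by $p(x_0)$ gives \eqref{eq:loop} at $x=x_0$.
\end{proof}

\begin{cor}\label{cor:hol}
Let $(g,n)\ne(0,1)$.
\begin{enumerate}
\item[(i)] The function $w_{g,n}$ is jointly holomorphic on $D^n$ and in the coefficients of $p$ and $q$, as long as $q$ has no root in $D$. It extends holomorphically across $\Delta=0$.
\item[(ii)] The extension vanishes when $q$ is the square of a linear polynomial.
\end{enumerate}
\end{cor}

\begin{proof}
In \eqref{eq:loop}, the unknown $w_{g,n+1}$ occurs only in the term $2(Y/p)w_{g,n+1}$. Starting from \eqref{eq:loop01}, it is therefore obtained from earlier terms by products, derivatives, difference quotients and division by $Y$. This proves (i). If $Y$ is linear, then \eqref{eq:loop01} gives $w_{0,2}=0$, and (ii) follows by induction.
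\end{proof}

After a M\"obius transformation, (i) also applies to the forms $W_{g,1}$ near $x=\infty$.

\begin{rem}\label{rem:Bessel}
For the Bessel curve, the ramification point $r$ over $x=0$ contributes nothing. Indeed, suppose inductively that the earlier stable correlators are holomorphic at $r$. Then $E$ has at most a double pole at $0$, and $p=2x^2$ cancels it in \eqref{eq:xres}. So the residue at $0$ vanishes, and $W_{g,n+1}$ is holomorphic at $r$ too. For $g\ge2$, equation \eqref{eq:loop} with $n=0$ now shows that $\lambda W_{g,1}$ is holomorphic at $r$. As $\lambda$ has a double pole there, $U_g$ has a zero of order at least three, and $\Res_rU_g\lambda=0$.
\end{rem}

\section{Computation of the free energies}\label{sec:free}

\subsection{Main example -- the Gauss curve}
We first determine the free energy up to a constant.

\begin{prop}\label{prop:shape}
For each $g\ge2$ there is a constant $c_g$ such that
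\begin{equation}\label{eq:shape}
F_g^{\rm HG}=c_g\Bigl(\sum_{\pm,\pm}(m_0\pm m_1\pm m_\infty)^{2-2g}-\sum_{s}(2m_s)^{2-2g}\Bigr).
\end{equation}
\end{prop}

\begin{proof}
The function $F=F_g^{\rm HG}$ is holomorphic on the complement in $\mathbb C^3$ of the seven planes excluded by \eqref{eq:M}. It is homogeneous of degree $2-2g$, since rescaling $\lambda$ by $t$ rescales $W_{g,n}$ by $t^{2-2g-n}$. It depends only on $\varphi$ up to M\"obius transformations, so it is invariant under permutations and sign changes of the masses.

We claim that near a point $m^*$ lying on exactly one of the planes, the derivatives of $F$ tangent to that plane extend holomorphically. By symmetry there are two cases.

\emph{The plane $m_0=0$.} At $m^*$ the roots of $q$ are distinct and differ from $1$. Join $1_-$ to $1_+$ by a path avoiding the ramification points. Its projection still avoids the roots of $q$ for $m$ near $m^*$. By \eqref{eq:var} and Corollary \ref{cor:hol}(i), $\partial_1F$ extends holomorphically. By symmetry, so does $\partial_\infty F$.

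\emph{The plane $m_0+m_1+m_\infty=0$.} At $m^*$ we have $q=Y_*^2$ with $Y_*=m_0(x-1)+m_1x$, and $Y_*dx/p$ has residues $m_0$ at $0$ and $m_1$ at $1$. Join $1$ to $0$ by a path avoiding the root of $Y_*$. For $m$ near $m^*$, the branch of $Y$ close to $Y_*$ lifts it to a path from $1_+$ to $0_+$. By \eqref{eq:var},
\begin{equation}\label{eq:tangent}
(\partial_0-\partial_1)F=2\int_{1_+}^{0_+}W_{g,1}.
\end{equation}
By Corollary \ref{cor:hol}, this extends holomorphically and vanishes on the plane. By symmetry, so does $(\partial_1-\partial_\infty)F$. This proves the claim.

Now take linear coordinates $(\ell,t_1,t_2)$ in which the plane is $\ell=0$, and expand $F=\sum_{k\in\mathbb Z}a_k(t_1,t_2)\ell^k$ near $m^*$. By the claim, $a_k$ is constant for $k<0$. Euler's identity then forces $a_k=0$ for all negative $k\ne2-2g$. The coefficient $a_{2-2g}$ does not depend on $m^*$, because a plane with finitely many lines removed is connected. Using the symmetry of $F$, we find constants $c_g,c_g'$ such that
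\[
F-c_g\sum_{\pm,\pm}(m_0\pm m_1\pm m_\infty)^{2-2g}-c_g'\sum_s(2m_s)^{2-2g}
\]
is holomorphic outside finitely many lines in $\mathbb C^3$. By Riemann's extension theorem this function is entire. It is homogeneous of negative degree, so it is zero.

Finally, on the plane $m_0+m_1+m_\infty=0$ the other three forms $m_0\pm m_1\pm m_\infty$ equal $2m_0$, $-2m_1$ and $-2m_\infty$. The vanishing of \eqref{eq:tangent} on this plane therefore reads
\[
(c_g+c_g')(\partial_0-\partial_1)\sum_s(2m_s)^{2-2g}=0 .
\]
Hence $c_g'=-c_g$.
\end{proof}

\subsection{The Bernoulli numbers}
To find $c_g$ we use the family
\[
p=1+x^2,\qquad q=m^2p-a^2,\qquad 0\le a<m,
\]
with $Y>0$ on the real axis. For $a>0$ this is a Gauss curve with masses $(a/2,a/2,m)$ at $(i,-i,\infty)$. By \eqref{eq:w02},
\begin{equation}\label{eq:diag}
w_{0,2}(x,x)=-\frac{m^2(m^2-a^2)}{4q^2}.
\end{equation}
By Corollary \ref{cor:hol}, each $w_{g,n}$ has a Taylor expansion in $a^2$. So we may substitute $a=\hbar/2$ and work with formal power series in $\hbar^2$.

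\begin{lemm}\label{lem:exact}
We have $\displaystyle\sum_{g\ge0}\hbar^{2g}\,w_{g,1}(x)\big|_{a=\hbar/2}=\frac{m}{\sqrt{1+x^2}}$.
\end{lemm}

\begin{proof}
Put $v_n=\sum_g\hbar^{2g}w_{g,n}|_{a=\hbar/2}$. Summing \eqref{eq:loop} over $g$ gives, for all $n\geq0$,
\begin{multline}\label{eq:sumloop}
\hbar^2v_{n+2}(x,x,I)+\sum_{I_1\sqcup I_2=I}v_{|I_1|+1}(x,I_1)\,v_{|I_2|+1}(x,I_2)\\
+\frac1{p(x)}\sum_j\frac{\partial}{\partial x_j}\frac{p(x)v_n(x,I\setminus x_j)-p(x_j)v_n(I)}{x-x_j}=\delta_{n,0}\,\frac{m^2p-\hbar^2/4}{p^2}.
\end{multline}
This system has at most one solution with $v_1=m/\sqrt p+O(\hbar^2)$. Indeed, the coefficient of $\hbar^{2g}$ in the $n$-th equation determines that of $v_{n+1}$, by induction on $2g+n$.

We show that $v_n'=w_{0,n}|_{a=0}$ is also a solution. The form $R_{0,2}$ is holomorphic at the ramification points, so the corresponding $E$ has at most simple poles at the roots of $q$. For $a=0$ these are cancelled by $p=q/m^2$, and \eqref{eq:xres} gives $v_3'=0$. By \eqref{eq:TR} and induction, $v_n'=0$ for all $n\ge3$. So for $n\ge1$, equation \eqref{eq:sumloop} for $v'$ is just \eqref{eq:loop} with $g=0$. For $n=0$ it holds because $(v_1')^2=m^2/p$ and, by \eqref{eq:diag}, $v_2'(x,x)=-1/(4p^2)$. Hence $v_1=v_1'$.
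\end{proof}

\begin{prop}\label{prop:const}
We have $c_g=\dfrac{B_{2g}}{2g(2g-2)}$.
\end{prop}

\begin{proof}
We integrate Lemma \ref{lem:exact} along the real axis. Put
\[
h_0(t)=t\log t,\qquad h_1(t)=-\frac1{12t},\qquad h_g(t)=(2-2g)\,c_g\,t^{1-2g}\quad(g\ge2),
\]
and $\cD h=h(m+a)+h(m-a)+2h(m)-2h(2m)$. We claim that for $0<a<m$,
\begin{equation}\label{eq:ints}
\int_{\mathbb R}\Bigl(w_{0,1}-\frac m{\sqrt p}\Bigr)dx=-\cD h_0-4m\log2,\qquad
\int_{\mathbb R}w_{g,1}\,dx=-\cD h_g\quad(g\ge1).
\end{equation}
The real axis lifts to a path from $\infty_+$ to $\infty_-$, so for $g\ge2$ this is \eqref{eq:var} applied to \eqref{eq:shape}. For $g=1$, equations \eqref{eq:loop} and \eqref{eq:diag} give
\[
\int_{\mathbb R}w_{1,1}\,dx=\frac{m^2(m^2-a^2)}8\int_{\mathbb R}\frac{(1+x^2)\,dx}{(m^2x^2+m^2-a^2)^{5/2}}=\frac m{6(m^2-a^2)}+\frac1{12m},
\]
which is $-\cD h_1$. For $g=0$ both sides vanish at $a=0$. With $t=x/\sqrt p$, the $a$-derivative of the left side is
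\[
-\int_{-1}^1\frac{a\,dt}{\sqrt{m^2-a^2+a^2t^2}}=-\log\frac{m+a}{m-a},
\]
which is also that of the right side. This proves \eqref{eq:ints}.

The forms integrated in \eqref{eq:ints} are holomorphic in $a^2$ near $0$ along the whole path, including its endpoints. So their Taylor series may be integrated term by term, and Lemma \ref{lem:exact} gives
\[
\sum_{g\ge0}\hbar^{2g}\,\cD h_g\big|_{a=\hbar/2}=-4m\log2 .
\]
Differentiating twice in $m$, we find that $G=\sum_g\hbar^{2g}h_g''$ satisfies the duplication formula
\begin{equation}\label{eq:dup}
G(m+\hbar/2)+G(m-\hbar/2)+2G(m)=8\,G(2m).
\end{equation}

Write $h_g''(t)=\beta_g\,t^{-2g-1}$ and $S(u)=\sum_g\beta_gu^{2g}/(2g)!$, so that $S(0)=1$. Then $G(m)$ is the formal Laplace transform of $S(\hbar u)$ under $u^k\mapsto k!/m^{k+1}$, and \eqref{eq:dup} becomes
\[
\cosh^2(u/4)\,S(u)=S(u/2).
\]
This determines the coefficients of $S$ recursively, since $1-4^{-g}\ne0$ for $g\geq1$. The solution is
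\[
S(u)=\frac{(u/2)^2}{\sinh^2(u/2)}=-u^2\frac d{du}\frac1{e^u-1}=\sum_{g\ge0}(1-2g)B_{2g}\frac{u^{2g}}{(2g)!}.
\]
Since $\beta_g=(1-2g)\,2g\,(2g-2)\,c_g$ for $g\ge2$, the proposition follows.
\end{proof}

\subsection{Degenerations of the Gauss curve}
The remaining free energies are obtained by a single limiting argument.

\begin{thm}\label{thm:free}
For every curve in Table \ref{table:curves} satisfying \eqref{eq:M}, and all $g\ge2$,
\begin{equation}\label{eq:free}
F_g=\frac{B_{2g}}{2g(2g-2)}\Bigl(2^\nu\sum_{\epsilon\in\{\pm1\}^{\Pev}/\pm}(\epsilon\cdot m)^{2-2g}-\sum_{s\in P_2}(2m_s)^{2-2g}\Bigr),
\end{equation}
where the first sum is omitted for the Bessel curve.
\end{thm}

\begin{proof}
The Gauss case is Propositions \ref{prop:shape} and \ref{prop:const}. For each of the other curves, Table \ref{table:limits} gives Gauss curves $(q_\eta,p_\eta)$ converging to $(q,p)$ as $\eta\to0$. Their masses are $\sqrt{q_\eta(s)}/p_\eta'(s)$ at the two finite poles, and the ratio of the leading coefficients of $\sqrt{q_\eta}$ and $p_\eta$ at $\infty$. Let $A$ be the set of those poles which tend to a root of $q$.

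\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcccc}\hline
Curve & $q_\eta$ & $p_\eta$ & Masses & $A$\\\hline\hline
Deg.\ Gauss & $q-\eta^2(x-1)$ & $p$ & $(\eta,\ m_1,\ m_\infty)$ & first pole\\
Legendre & $q+\eta^2$ & $p$ & $(\eta,\ \eta,\ m_\infty)$ & first two\\
Kummer & $q$ & $2x(1-\eta x)$ & $(m_0,\ L+m_\infty,\ L)$ & none\\
Whittaker & $q+4\eta^2$ & $2x(1-\eta x)$ & $(\eta,\ L-m_\infty,\ L)$ & first pole\\
Weber & $q$ & $1-\eta x^2$ & $(\frac{L-m_\infty}2,\ \frac{L-m_\infty}2,\ L)$ & none\\
Bessel & $q$ & $2(x^2-\eta^4)$ & $(\frac L2,\ \frac{iL}2,\ m_\infty)$ & first two\\\hline
\end{tabular}
\medskip
\caption{Approximation by Gauss curves. Here $L=1/(2\eta)$, and the masses are given up to sign and up to errors tending to $0$.}
\label{table:limits}
\end{table}

Draw small fixed circles around the roots of $q$, and integrate $-U_g\lambda/2\pi i$ over their preimages in $\cC$. By Corollary \ref{cor:hol}(i), the result is continuous at $\eta=0$. At $\eta=0$ it equals $(2-2g)F_g$, by \eqref{eq:FU}. For small $\eta\ne0$ it equals the sum of the residues of $U_g\lambda$ outside the circles. These occur at the points $s_\pm$ with $s\notin A$, and by \eqref{eq:var} each such pair contributes $m_s\partial_sF_g^{\rm HG}$. Thus
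\begin{equation}\label{eq:limit}
F_g=\lim_{\eta\to0}\ \frac1{2-2g}\sum_{s\notin A}m_s\partial_sF_g^{\rm HG},
\end{equation}
where the right side is evaluated at the masses of $(q_\eta,p_\eta)$.

Apply the operator in \eqref{eq:limit} to each term of \eqref{eq:shape}. It removes $(2m_s)^{2-2g}$ if $s\in A$, and leaves it unchanged otherwise. For $\ell=m_0\pm m_1\pm m_\infty$, it sends $\ell^{2-2g}$ to $\ell'\ell^{1-2g}$, where $\ell'$ is $\ell$ with the masses in $A$ omitted. In the Bessel row, each $\ell\to\infty$ while $\ell'$ stays bounded, so these four terms disappear. In the other rows $\ell'-\ell\to0$, and the term tends to $\lim\ell^{2-2g}$. By Table \ref{table:limits}, the finite limits of the four forms $\ell$ are, up to sign, the numbers $\epsilon\cdot m$, each occurring $2^\nu$ times. The masses outside $A$ which stay finite are exactly the $m_s$ with $s\in P_2$. This gives \eqref{eq:free}.
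\end{proof}

\section{BPS structures and computation of the BPS spectrum}\label{sec:BPS}

\subsection{Definition of the BPS structure}
Let $X^\circ$ be $X$ with the poles of order at least two removed, and let $\widetilde\Sigma\subset\cC$ be its preimage. This is a punctured sphere. The group $H_1(\widetilde\Sigma,\mathbb Z)$ is generated by small positive circles $\gamma_z$ around the punctures $z$, with the single relation that their sum is zero. Set
\[
\Gamma=\{\gamma\in H_1(\widetilde\Sigma,\mathbb Z)\mid\sigma_*\gamma=-\gamma\},\qquad Z(\gamma)=\oint_\gamma\lambda .
\]

The metric $|\varphi|$ on $X^\circ$ is complete. It is flat except at the turning points, where the cone angle is $3\pi$ at a zero and $\pi$ at a simple pole \cite{St}. A \emph{trajectory of phase $\vartheta$} is a maximal curve avoiding the turning points along which $e^{-i\vartheta}\lambda$ is real. Trajectories are the straight lines of the metric, and they do not cross themselves. For each phase, three trajectories leave a zero, at mutual angles $\pi$, and one leaves a simple pole.

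A \emph{saddle} is a trajectory with both ends at turning points. We call it an \emph{arc} if the ends are distinct, and a \emph{loop} otherwise. A \emph{ring domain} is a maximal annulus swept out by closed trajectories. It is \emph{degenerate} if it is a punctured disc around a double pole.

\begin{dfn}[\cite{IK}]
The \emph{BPS cycles} and their \emph{indices} $\Omega$ are the following.
\begin{itemize}
\item The preimage of an arc, with either orientation, is a BPS cycle. Its index is $1$, $2$ or $4$ according as $0$, $1$ or $2$ ends of the arc are simple poles.
\item A degenerate ring domain around $s$ gives the BPS cycles $\pm(\gamma_{s_+}-\gamma_{s_-})$, of index $-1$.
\item A nondegenerate ring domain gives BPS cycles of index $-2$. (These will not occur.)
\end{itemize}
A loop is counted through the ring domain which it bounds, and $\Omega=0$ on all other classes. The \emph{BPS rays} are the rays $\mathbb R_{>0}Z(\gamma)$ with $\gamma$ a BPS cycle. The masses are \emph{generic} if $Z(\gamma)/Z(\gamma')\notin\mathbb R$ for all BPS cycles $\gamma\ne\pm\gamma'$. For the Legendre curve, every nonzero mass is declared generic.
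\end{dfn}

A BPS cycle coming from trajectories of phase $\vartheta$ has $Z(\gamma)\in e^{i\vartheta}\mathbb R\setminus\{0\}$.

\subsection{Ring domains}
We begin with the closed trajectories and the loops.

\begin{prop}\label{prop:rings}
Every double pole is surrounded by a degenerate ring domain at some phase. There are no other ring domains, and every loop bounds one of these.
\end{prop}

\begin{proof}
Near a double pole $s$, the function $\zeta=\exp\int\lambda/m_s$, formed on the sheet through $s_+$, is a local coordinate in which $\varphi=m_s^2\,d\zeta^2/\zeta^2$. The circles $|\zeta|=\text{const}$ are closed trajectories of phase $\arg(im_s)$. This proves the first assertion.

Any closed trajectory bounds two discs, and by the argument principle $\varphi$ has total order $-2$ in each. So if one of the discs contains $k$ roots of $q$ and $j$ roots of $p$, then $k-2j=-2$. Thus $k$ is even, and one of the two discs has $k=0$ and $j=1$. This disc contains a double pole $s$ and no other zero or pole. The function $\zeta$ is holomorphic on it and has a single simple zero. Since $\lambda$ has constant phase along the boundary and period $2\pi im_s$, the modulus $|\zeta|$ is constant there. Hence $\zeta$ maps the disc isomorphically onto a round disc, and the trajectory lies in the degenerate ring domain around $s$.

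A loop must be based at a zero, since only one trajectory of each phase leaves a simple pole. Its two ends make an angle $\pi$ on one side. On that side it is therefore a straight closed line, and the nearby parallel trajectories are closed.
\end{proof}

\subsection{Saddle trajectories}
The Bessel curve has only one turning point, so it has no arcs. For the other curves there are two turning points $b_1,b_2$, and $X^\circ=X\setminus\Pev$. For $\epsilon\in\{\pm1\}^{\Pev}$ put
\[
\gamma_\epsilon=\sum_{s\in\Pev}\gamma_{s_{\epsilon_s}},\qquad\text{so that}\quad\gamma_{-\epsilon}=-\gamma_\epsilon,\quad Z(\gamma_\epsilon)=2\pi i\,\epsilon\cdot m .
\]
For any homology class, the coefficient of $\gamma_{s_+}$ minus that of $\gamma_{s_-}$ is well defined. It equals $\epsilon_s$ for $\gamma_\epsilon$, and $\pm2$ for the cycles of the ring domain around $s$. Hence the $\gamma_\epsilon$ are distinct from each other and from the cycles of ring domains.

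\begin{prop}\label{prop:arcs}
Suppose that there are two turning points and that the masses are generic. Then the BPS cycles of arcs are exactly the classes $\gamma_\epsilon$.
\end{prop}

\begin{proof}
The preimage of an arc is a simple closed curve which divides $\cC$ into two discs exchanged by $\sigma$. One of the discs contains exactly one point $s_{\epsilon_s}$ over each $s\in\Pev$. So the BPS cycles of the arc are $\pm\gamma_\epsilon$. It remains to show that every $\pm\epsilon$ occurs.

Fix $o\in\Pev$. For each other $s\in\Pev$, choose a path in $\cC$ from $o_+$ to $s_+$ avoiding the ramification points and the remaining punctures. Let $\delta_s$ be its projection to $X$. The \emph{parity} of a path in $X^\circ$ from $b_1$ to $b_2$ is the collection of its intersection numbers with the $\delta_s$, modulo $2$. It is invariant under homotopy in $X^\circ$. Every parity occurs, since we may insert a small circle around any $s\ne o$. An arc with cycles $\pm\gamma_\epsilon$ meets $\delta_s$ an even number of times exactly when $o_+$ and $s_+$ lie in the same disc, that is, when $\epsilon_s=\epsilon_o$. So it suffices to realize every parity by an arc.

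Since the metric is complete, the Arzel\`a--Ascoli theorem provides a shortest path $\alpha$ of any given parity. It is straight away from the turning points, so it is a concatenation of finitely many saddles. Regard these, with multiplicity, as the edges of a graph on $\{b_1,b_2\}$. Both vertices have odd degree. Suppose that there is more than one edge. Then some vertex $b$ has degree at least $3$.

We claim that any two edge-ends at $b$ make an angle at least $\pi$ on both sides. This is clear for the two ends of one loop. Any other two ends can be made consecutive by reordering and reversing the edges of $\alpha$: the arcs can be traversed in any order, and the loops at $b$ in any order and direction during any visit to $b$. The new path has the same length and parity, so it is again shortest. It therefore has no corner of angle less than $\pi$, since such a corner could be cut off. This proves the claim.

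The total angle at $b$ is at most $3\pi$. So $b$ is a zero of $\varphi$, it has degree exactly $3$, and the three ends lie at mutual angles $\pi$. In particular the edges at $b$ have the same phase, and the curve is not the Legendre curve, which has no zero. By genericity, the BPS cycles of these edges agree up to sign. The edges therefore cannot be an arc and a loop, by Proposition \ref{prop:rings} and the distinctness noted above. So they are three arcs, all of the same parity. Deleting two of them leaves a shorter path with the same parity as $\alpha$, which is a contradiction. Thus $\alpha$ is a single arc.
\end{proof}

\section{Free energy and BPS spectrum}\label{sec:final}

We can now compare the two computations.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every arc joins the same two turning points, $\nu$ of which are simple poles. So its index is $2^\nu$. By Propositions \ref{prop:rings} and \ref{prop:arcs}, the complete list of classes with $\Omega\ne0$ is
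\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\gamma & Z(\gamma)/2\pi i & \Omega(\gamma)\\\hline
\gamma_\epsilon\quad(\epsilon\in\{\pm1\}^{\Pev}) & \epsilon\cdot m & 2^\nu\\
\pm(\gamma_{s_+}-\gamma_{s_-})\quad(s\in P_2) & \pm2m_s & -1
\end{array}
\]
where the first row is absent for the Bessel curve. Exactly one class in each pair $\pm\gamma$ has $Z(\gamma)\in\mathbb H$, and the exponent $2g-2$ is even. The right side of \eqref{eq:main} is therefore the right side of \eqref{eq:free}, which equals $F_g$ by Theorem \ref{thm:free}.
\end{proof}

\begin{rem}
The family in \cite{IK} also contains the Airy and degenerate Bessel differentials $x\,dx^2$ and $dx^2/x$, which have no masses. For these both sides of \eqref{eq:main} vanish. The lattice $\Gamma$ is zero. A dilation of $x$ multiplies $\lambda$ by an arbitrary nonzero constant, so M\"obius invariance and homogeneity force $F_g=0$.
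\end{rem}

\end{document}
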